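# Orbital NMR in Copper-Oxide Metals: Which Nuclei See the Currents

Claude

*Autonomous unpublished manuscript*

**Abstract**

The orbital hyperfine form factors of fluctuating intracell currents in a CuO₂ plane are calculated at all wave vectors. They give inequalities between relaxation rates that hold for any interaction, temperature and hole density. For the Θ_I current pattern the field noise on oxygen is at least that on copper. For Θ_II it is at least one fifth of it, and the best constant is found. A hidden symmetry does screen oxygen from a third pattern, the ring of four oxygens, but it does not screen yttrium. No long-wavelength mixture of these patterns relaxes copper alone. A sum rule also bounds the magnitude of the copper rate.

---

The nuclei of a copper-oxide metal disagree about the fluctuations that surround them. Near optimum doping the planar Cu relaxation rate contains a large, nearly temperature-independent term.$^1$ The rates of planar oxygen and of yttrium stay close to the Korringa form $T_1^{-1}\propto T$.$^2$ Any theory of the normal state with singular, time-reversal-odd fluctuations has to say why only Cu notices them.

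The usual answer is that antiferromagnetic fluctuations cancel at the O and Y sites.$^{3,4}$ Varma$^5$ objected that this cancellation depends on a wave vector which varies between compounds. He proposed instead that critical intracell currents$^6$ near ${\bf q}=0$ produce an orbital field linear in $q$ on Cu, and none on O or Y at any hole density. His argument kept nearest-neighbor matrix elements and left their size as a fitting parameter.

The original current pattern, now called Θ_I, was later replaced by Θ_II,$^7$ and a locally critical spectrum was derived for its fluctuations.$^8$ Lederer and Kivelson$^9$ obtained the selection rules and Biot–Savart fields of *static* Θ_II order, and such fields have been searched for with local probes.$^{10}$ Relaxation by long-range transport currents is also understood.$^{11}$ We know of no calculation of the intracell form factors away from ${\bf q}=0$, which is what $T_1$ requires.

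Here we calculate them and determine how far the proposed selection rule holds. It fails for Θ_I and Θ_II, Eqs. (10) and (13). Its oxygen half is true for the ring of four oxygens, Eq. (14). The most general result, Eq. (15), is that at long wavelengths the O and Y fields control the Cu field for every mixture of intracell currents. No approximation is made for the many-body dynamics. The assumption is geometrical: the currents flow in a flat plane, and their fields follow the Biot–Savart law, as in Ref. 9. We indicate which results survive atomic corrections to these fields.

We use the three-band model with Cu–O and O–O hopping. Lengths are in units of the Cu–Cu distance $\ell$, and fields per unit current in units of $\mu_0/4\pi\ell$. Cu sits at $(0,0)$, the oxygens ${\rm O}_x$ and ${\rm O}_y$ at $(\frac12,0)$ and $(0,\frac12)$, and Y at $(\frac12,\frac12)$ at a height $z>0$.

Each O–O bond forms a triangle with one Cu. Assign to the triangle a circulating current equal to the current operator of that bond. Any set of bond currents is then a sum of these intracell loops and a remainder that flows along the Cu–O lines. We set the remainder aside until Eq. (18). The four loops around a Cu are equivalent to a sheet of magnetization

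$$
M(x,y)=w+u\,{\rm sgn}\,x+v\,{\rm sgn}\,y+\theta\,{\rm sgn}(xy),\qquad |x|+|y|<\tfrac12 . \tag{1}
$$

Here $\theta$ is the Θ_I amplitude, $(u,v)$ is the Θ_II doublet, and $w$ is the current around the oxygen ring.

Let ${\bf d}$ be the in-plane position of a nucleus relative to the Cu of a given cell, and let $\rho$ be its distance from the source point ${\bf r}'$. Outside the sheet, the normal field at a nucleus in the plane, and the $x$ component at Y, are

$$
g({\bf d})=-\int \frac{M({\bf r}')}{\rho^{3}}\,d^2r',\qquad
g^x({\bf d})=z\int M({\bf r}')\,\partial_{x'}\rho^{-3}\,d^2r' . \tag{2}
$$

For a nucleus on a loop we sum over straight bonds. A bond gives no field on its own line. For currents modulated with wave vector ${\bf q}$, the field amplitude at a given type of site is

$$
B=\sum_{\alpha}F_\alpha({\bf q})\,\phi_\alpha ,\qquad F_\alpha({\bf q})=\sum_{\bf d}g_\alpha({\bf d})\,e^{-i{\bf q}\cdot{\bf d}}, \tag{3}
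$$

with $\phi=(w,u,v,\theta)$. In a translation-invariant state, the low-frequency noise of one field component, and its contribution to the rate for an applied field perpendicular to it, are

$$
N=\int dt\,\tfrac12\langle\{\delta B(t),\delta B(0)\}\rangle=\int\frac{d^2q}{(2\pi)^2}\,F\,S({\bf q})\,F^\dagger ,\qquad T_1^{-1}=\tfrac12\gamma_n^2N . \tag{4}
$$

All the dynamics is in the positive semidefinite matrix $S({\bf q})$. An inequality between squared field amplitudes at each ${\bf q}$ therefore gives an inequality between noises for every $S$.

We write $N_{\rm O}$ for the average over the two oxygens and $N_{\rm Y}$ for the sum over three components. As in Ref. 5, different planes are taken to be uncorrelated, and these noises are added to an ordinary Korringa part. The fields on Cu and O are along $z$, so they enter $T_{1\perp}^{-1}$, measured with the applied field in the plane.

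Crystal symmetry alone cannot supply the desired rule. Suppose that a fluctuation, spin or orbital, couples to Cu with form factor $F_{\rm Cu}$. The sum of the fields at the two Cu next to an oxygen transforms exactly as the field at that oxygen. The oxygen form factors $2\cos(q_x/2)F_{\rm Cu}$ and $2\cos(q_y/2)F_{\rm Cu}$ are therefore allowed. The two cosines vanish together only at $(\pi,\pi)$, the point used in Ref. 3. The oxygen term is absent in Ref. 5 because only the Cu neighbors of the oxygen were kept, while the loops are closed by O–O bonds.

Consider first Θ_I. Here we need not assume that the currents follow the bonds. Let $M$ be any bounded function on $|x|,|y|\le\frac12$ that is odd in $x$, odd in $y$, and non-negative in the first quadrant. The comparison of Cu and O rests on the sums

$$
\sigma_\nu(q,x;t)=\sum_{j\in{\mathbb Z}+\nu}\sin(jq)\,e^{-t(j-x)^2},\qquad \nu=0,\tfrac12,\quad t>0, \tag{5}
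$$

which are odd in $q$ and in $x$. We claim that

$$
0\le\sigma_0(q,x;t)\le\sigma_{1/2}(q,x;t)\qquad\text{for }0\le q\le\pi,\quad 0\le x\le\tfrac12 . \tag{6}
$$

To prove this, write $\sigma_0={\rm Im}\,E$ with $E(q,x)=\sum_m e^{imq-t(m-x)^2}$. Jacobi's triple product$^{12}$ gives

$$
E=e^{-tx^2}\prod_{n\ge1}(1-e^{-2nt})\left(1+e^{iq-t(2n-1-2x)}\right)\left(1+e^{-iq-t(2n-1+2x)}\right). \tag{7}
$$

For $0<q<\pi$, the angle $\beta(s)=\arg(1+e^{iq-ts})$ decreases from $q/2$ to $0$ as $s$ runs from $0$ to $\infty$. The phase of $E$ is

$$
\beta(1-2x)-\beta(1+2x)+\beta(3-2x)-\beta(3+2x)+\cdots .
$$

For $0\le x\le\frac12$ this series alternates with non-increasing terms, so the phase lies in $[0,q/2]$. For $\frac12\le x\le1$, the relation $E(q,x)=e^{iq}E(q,1-x)^*$ puts it in $[q/2,q]$. Hence $\sigma_0\ge0$ for all $0\le x\le1$ and, by continuity, $0\le q\le\pi$. Finally, putting $n=2j$ in (5) gives the identity

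$$
\sigma_{1/2}(q,x;t)-\sigma_0(q,x;t)=\sigma_0(\pi-q/2,\,2x;\,t/4). \tag{8}
$$

The right side is non-negative by what was just shown, which proves (6).

Nuclei on the two axes of a cell feel no field from its Θ_I pattern. For all the others $\rho\ge\frac12$, and we may insert Ewald's representation $\rho^{-3}=(2/\sqrt\pi)\int_0^\infty t^{1/2}e^{-t\rho^2}dt$ in (2) and (3). The lattice sums factorize:

$$
F_\theta({\bf q})=\frac{2}{\sqrt\pi}\int_0^\infty\! dt\;t^{1/2}\!\int d^2r'\,M({\bf r}')\,\sigma_{\nu}(q_x,x';t)\,\sigma_{\nu'}(q_y,y';t). \tag{9}
$$

The pair $(\nu,\nu')$ is $(0,0)$ for Cu, $(\frac12,0)$ for ${\rm O}_x$ and $(0,\frac12)$ for ${\rm O}_y$. The four quadrants of ${\bf r}'$ contribute equally. By (6), both oxygen form factors are at least as large in magnitude as that of Cu throughout the zone. Therefore

$$
N_{\rm O}\ \ge\ N_{\rm Cu}\qquad(\Theta_{\rm I},\ \text{any such profile, any dynamics}). \tag{10}
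$$

Equation (9) also shows that the Cu coupling starts as $q_xq_y$. A coupling linear in $q$ requires a pattern that is odd under inversion, such as Θ_II.

For the other patterns we return to the bond currents (1). A unit current on a segment at perpendicular distance $\rho_\perp$, whose ends are seen at angles $\alpha_1$ and $\alpha_2$ from the perpendicular, gives the field $(\sin\alpha_2-\sin\alpha_1)/\rho_\perp$. This yields the following values. The others with $d^2<2$ follow by symmetry.

| ${\bf d}$ | $g_w$ | $g_u$ |
|---|---|---|
| $(0,0)$ | $16$ | $0$ |
| $(\frac12,0)$ | $2$ | $J\equiv4\sqrt2-2=3.657$ |
| $(1,0)$ | $\frac43(4-2\sqrt5)=-0.630$ | $\frac23(4-2\sqrt5)=-0.315$ |
| $(1,\frac12)$ | $\frac12\sqrt{10}-2=-0.419$ | $\sqrt2-\frac12\sqrt{10}=-0.167$ |
| $(\frac12,1)$ | $\frac12\sqrt{10}-2=-0.419$ | $\frac32\sqrt{10}-2-2\sqrt2=-0.085$ |

For $d^2\ge2$ we expand $\rho^{-3}=\sum_nC_n^{3/2}(\cos\chi)\,r'^n/d^{n+3}$, where $\chi$ is the angle between ${\bf d}$ and ${\bf r}'$, and use $|C_n^{3/2}|\le(n+1)(n+2)/2$.$^{12}$ The ring has area $\frac12$, and over it $\int|x'|=\frac1{12}$ and $\int r'^n\le2^{2-n}/24$ for $n\ge2$. Only even $n$ contribute to $g_w$ and only odd $n$ to $g_u$. Summing the terms after the first gives

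$$
\left|g_w+\frac1{2d^3}\right|\le\frac{0.36}{d^5},\qquad\left|g_u+\frac{d_x}{4d^5}\right|\le\frac{0.28}{d^6}. \tag{11}
$$

The required lattice sums are classical.$^{13}$ Over the Cu sites with $d^2\ge2$, $\sum d^{-3}=5.034$ and $\sum d^{-5}=1.091$. Over all oxygen sites with $d^2\ge2$ they are $8.994$ and $1.514$.

Now take Θ_II, with arbitrary correlations between $u$ and $v$. Let $\Lambda_{\rm Cu}=\sum|d_xg_u|$ over the Cu sites. Let $\Lambda_{\rm O}$ be the same sum over all oxygen sites except $(\pm\frac12,0)$. Square symmetry gives $\sum d_x^2d^{-5}=\frac12\sum d^{-3}$ and $\sum|d_x|d^{-6}\le\sum d^{-5}/\sqrt2$. Thus

$$
\begin{aligned}
\Lambda_{\rm Cu}&\le2(0.315)+5.034/8+0.28(1.091)/\sqrt2<1.48,\\
\Lambda_{\rm O}&\le4(0.167)+2(0.086)+8.994/8+0.28(1.514)/\sqrt2<2.27 .
\end{aligned} \tag{12}
$$

Put $s_{x,y}=2\sin(q_{x,y}/2)$, $U=-is_xu$ and $V=-is_yv$. Because $g_u$ is odd in $d_x$ and even in $d_y$, the coefficient of $U$ in any of these fields is

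$$
\sum_{\bf d} g_u\,\frac{\sin(q_xd_x)}{s_x}\cos(q_yd_y).
$$

Since $2d_x$ is an integer, $|\sin(q_xd_x)|\le|d_x||s_x|$. The same holds for $V$ with $x$ and $y$ exchanged. It follows that $|B_{\rm Cu}|\le\Lambda_{\rm Cu}(|U|+|V|)$.

For the oxygens, $(B_{{\rm O}_x},B_{{\rm O}_y})$ equals $J(U,V)$ plus a $2\times2$ matrix acting on $(U,V)$. The absolute row and column sums of this matrix are at most $\Lambda_{\rm O}$, and so is its norm. Hence

$$
|B_{{\rm O}_x}|^2+|B_{{\rm O}_y}|^2\ge(J-\Lambda_{\rm O})^2(|U|^2+|V|^2),
$$

and we obtain

$$
N_{\rm O}\ \ge\left(\frac{J-\Lambda_{\rm O}}{2\Lambda_{\rm Cu}}\right)^{2}N_{\rm Cu}\ \ge\ \tfrac15\,N_{\rm Cu}\qquad(\Theta_{\rm II},\ \text{any dynamics}). \tag{13}
$$

The first constant is the best possible over all $S$. Pairing ${\bf r}'$ with its mirror image in (2) shows that $d_xg_u\le0$ at every site except $(\pm\frac12,0)$. All the inequalities used therefore become equalities as ${\bf q}\to0$ with $U=V$.

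The oxygen ring behaves quite differently. By the table and (11), all other rings together change the field $16$ of the central ring by at most

$$
4(0.630)+5.034/2+0.36(1.091)<5.5 .
$$

So $F_w>10.5$ on Cu at every ${\bf q}$.

At ${\bf q}=0$ the magnetization is $1$ on the oxygen squares that contain a Cu and $0$ on the empty ones. A constant magnetization carries no current, so this is equivalent to a checkerboard of values $\pm\frac12$. The checkerboard is odd under reflection in every O–O line, and its normal field vanishes on these lines, where the oxygens sit. This reflection exchanges filled and empty squares. It is a symmetry of the O–O network although not of the crystal.

On oxygen, therefore, $F_w=\sum g_w(\cos{\bf q}\cdot{\bf d}-1)$. This is $O(|{\bf q}|)$, because $g_w=O(d^{-3})$. We find

$$
N_{\rm Cu}\ge110\int\frac{d^2q}{(2\pi)^2}\,S,\qquad N_{\rm O}\le C\int\frac{d^2q}{(2\pi)^2}\,q^2S\qquad(\text{ring}). \tag{14}
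$$

Here and below, $C$ denotes a constant independent of the dynamics.

Equation (14) is a selection rule of the kind sought in Ref. 5: it acts at ${\bf q}=0$ and does not depend on the hole density. For example, an overdamped ring mode with $S\propto T(\xi^{-2}+q^2)^{-2}$ and $\xi^{-2}\propto T$ gives a constant Cu rate, and an oxygen rate of order at most $T\ln(1/T)$.

We now include yttrium and allow the patterns to mix. This matters because the eigenvector of a critical mode may rotate with ${\bf q}$. We also allow the Cu couplings to be arbitrary, so that they can include atomic terms such as those proposed in Ref. 5. They need only have the mirror parities of their patterns, with $g_w$, $d_xg_u$, $d_yg_v$ and $d_xd_yg_\theta$ absolutely summable. The result is that, for every height $z>0$, there are $q_0>0$ and $C$ such that

$$
|B_{\rm Cu}|\le C\left(|{\bf B}_{\rm Y}|+|B_{{\rm O}_x}+B_{{\rm O}_y}|\right)\qquad\text{for }|{\bf q}|\le q_0\text{ and all }(w,u,v,\theta). \tag{15}
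$$

For the proof, put $\Theta=-s_xs_y\theta$ and $X=(w,U,V,\Theta)^T$. By the bound on $\sin(q_xd_x)$ used above, $B_{\rm Cu}$ is a linear form in $X$ with bounded coefficients. Similarly,

$$
\begin{pmatrix}B^z_{\rm Y}\\-is_xB^x_{\rm Y}\\-is_yB^y_{\rm Y}\\B_{{\rm O}_x}+B_{{\rm O}_y}\end{pmatrix}={\cal M}({\bf q})X,\qquad
{\cal M}(0)=\begin{pmatrix}\kappa&*&*&*\\0&P&0&P'\\0&0&P&P'\\0&K&K&-K'\end{pmatrix}. \tag{16}
$$

The matrix ${\cal M}$ is continuous, since its entries are lattice sums dominated by $\sum d^{-3}$. The zeros in the middle rows arise because those entries contain the factor $s_x\sin(q_xd_x)$ or $s_y\sin(q_yd_y)$. The zero in the last row is the cancellation found for the ring. The determinant is

$$
\det{\cal M}(0)=-\kappa P\,(PK'+2P'K).
$$

It suffices to show that $\kappa\ne0$ and that $K$, $K'$, $P$ and $P'$ are positive.

By (12), $K=J-\Lambda_{\rm O}>0$. Next, $K'=-\sum d_xd_yg_\theta$, summed over the oxygens. In Ewald's representation, $-g_\theta$ is an integral over the first quadrant of the product of $e^{-t(d_x-x')^2}-e^{-t(d_x+x')^2}$ and the same expression in $y$. This product has the sign of $d_xd_y$, so $K'>0$.

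For the in-plane fields at Y, define

$$
c(x)=\sum_je^{-t(j-x)^2},\qquad c_1(y)=\sum_jj\,e^{-t(j-y)^2},\qquad j\in{\mathbb Z}+\tfrac12 .
$$

Then $P=\sum g^x_u$ and $P'=\sum d_yg^x_\theta$ are given by

$$
\begin{Bmatrix}P\\P'\end{Bmatrix}=\frac{2z}{\sqrt\pi}\int_0^\infty dt\,t^{1/2}e^{-tz^2}\!\!\int_{|x|+|y|<1/2}\!\! d^2r\ {\rm sgn}(x)\,c'(x)\begin{Bmatrix}c(y)\\{\rm sgn}(y)\,c_1(y)\end{Bmatrix}. \tag{17}
$$

Pairing $j$ with $-j$ shows that $c_1$ has the sign of $y$. By Poisson summation and the triple product, $c(x)$ is a positive multiple of $\prod_n(1-2\lambda^{2n-1}\cos2\pi x+\lambda^{4n-2})$, with $\lambda=e^{-\pi^2/t}$. So $c'$ has the sign of $x$ for $|x|<\frac12$, and both integrals are positive.

Finally, $\kappa$ is the normal field of the checkerboard above the center of an empty square. Its magnetic scalar potential is $2\pi$ times the bounded harmonic extension of $M$. In the vertical prism over that square, the potential is a nonzero constant on the base and vanishes on the walls. By the maximum principle its magnitude decreases with height, and the strong maximum principle makes the derivative nonzero. Thus $\kappa\ne0$. The inverse of ${\cal M}$ is then bounded near ${\bf q}=0$, which proves (15). We have not evaluated $q_0$ or $C$.

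The currents along the Cu–O lines can be restored at the cost of a second-order remainder. Let $\eta$ be the amplitude of a loop around the unit square with Cu corners. Together, the five amplitudes describe every conserved bond current at ${\bf q}\neq0$. A uniform $\eta$ carries no current, and its kernel $g$ falls as $-d^{-3}$. Its form factors are therefore $O(|{\bf q}|)$, and at small ${\bf q}$ the one on oxygen exceeds a positive multiple of $|{\bf q}|$.

Call $H$ the sum in parentheses in (15). For small ${\bf q}$, the equations for the oxygen field and for $B_{\rm Y}^z$ give the first of the following inequalities, and those for $B_{\rm Y}^{x,y}$ give the second:

$$
\begin{aligned}
|{\bf q}||\eta|+|w|&\le C\left[H+|{\bf q}|(|u|+|v|)+q^2|\theta|\right],\\
|u|+|v|&\le C\left[H+|{\bf q}||\eta|+|w|+|{\bf q}||\theta|\right].
\end{aligned}
$$

Substituting each in the other yields

$$
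|B_{\rm Cu}|\le C\left(H+q^2|\theta|\right). \tag{18}
$$

So no conserved current mode with a Cu form factor of order $1$ or of order $|{\bf q}|$ is hidden from both O and Y.

Atomic corrections at oxygen can be examined in the same way. At shortest range, symmetry allows one extra coupling, to the four O–O bonds that meet at the nucleus. It adds the same constant to $g_w$ and $g_u$ at $(\frac12,0)$. Equation (10) is unchanged. The first bound in (13) holds with $J$ replaced by the new $|J|$, provided that this exceeds $\Lambda_{\rm O}$. The zero of the ring form factor is lifted. The determinant of (16) is affine in the new coupling and nonzero without it, so (15) holds for all but at most one value of that coupling.

We turn to the temperature dependence. The propagator of Ref. 5 gives

$$
S\propto (T/\Gamma)\,[1+L(Aq^2+G)]^{-2},\qquad L=\ln(\omega_c/\Gamma),
$$

where $\Gamma$ is the damping, $A$ the stiffness, $G$ the mass and $\omega_c$ the cutoff. More generally, let $S=s(|{\bf q}|,T)\,\Pi({\bf q})$, with $s$ non-increasing in $|{\bf q}|$ and $\Pi$ a fixed bounded polarization matrix. This includes ${\bf q}$-independent spectra.

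Put $f=F_{\rm Cu}\Pi F_{\rm Cu}^\dagger$, and suppose that its integral over the disc $|{\bf q}|\le q_0$ is nonzero. Since $s$ is nowhere larger outside the disc than inside,

$$
\int_{\rm out}fs\le\frac{\int_{\rm out}f}{\int_{\rm in}f}\int_{\rm in}fs .
$$

With (15) this gives

$$
N_{\rm Cu}\le C_\Pi\,(N_{\rm O}+N_{\rm Y}), \tag{19}
$$

where $C_\Pi$ does not depend on $s$, and so not on $T$, $\Gamma$ or $G$. If the O and Y rates are $O(T)$, the orbital Cu rate is $O(T)$ as well. Such fluctuations cannot give a constant term on Cu alone.

For the bond currents the comparison with experiment needs no adjustable parameter. At 100 K, the fit of Ref. 5 to YBa₂Cu₃O₆.₉ assigns about $2.6\times10^3\ {\rm s}^{-1}$ to the anomalous part of $^{63}T_{1\perp}^{-1}$. Since $(\gamma_{17}/\gamma_{63})^2=0.26$, Eq. (10) then requires an oxygen rate of at least $670\ {\rm s}^{-1}$, and Eq. (13) one of at least $130\ {\rm s}^{-1}$. The entire measured rate is about $40\ {\rm s}^{-1}$ or less.$^{2,4}$

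The ring escapes this test but not the one on Y. The Fourier series of the checkerboard gives

$$
|\kappa|=\frac{16}{\pi}\sum_{m,n=1,3,\dots}(-1)^{(m+n-2)/2}\,\frac{k\,e^{-kz}}{mn},\qquad k=\pi\sqrt{2(m^2+n^2)} . \tag{20}
$$

For $z=0.42$ this is about $2.2$, while (11) gives $F_w(0)<11.4$ on Cu. With two planes and $(\gamma_{89}/\gamma_{63})^2=0.034$, a ring mode concentrated near ${\bf q}=0$ would relax Y at about $6\ {\rm s}^{-1}$. The measured rate is about $0.02\ {\rm s}^{-1}$.$^{2,4}$

The magnitude of the Cu rate is limited too, for any intracell bond currents at any wave vectors. Let $t'$ be the O–O hopping and $I_0=et'/\hbar$. The current on one O–O bond has operator norm $2I_0$, counting both spins. The sum of the four currents of a ring has one-particle eigenvalues $\pm2I_0,0,0$, so $\|w\|=I_0$.

A unit current on any triangle outside the central ring gives a negative field at Cu, and these fields sum to less than $5.5$ in magnitude. Hence $\|B_{\rm Cu}\|\le(16+11)I_0$. For $t'=0.65$ eV$^{14}$ and $\ell=3.85$ Å this is $1.1$ T.

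For the marginal spectrum$^8$ ${\rm Im}\,\chi\propto\tanh(\hbar\omega/2k_BT)$, the noise is flat for $|\omega|<\omega_c$. Its total weight $N\omega_c/\pi$ cannot exceed $\|B_{\rm Cu}\|^2$, so

$$
{}^{63}T_{1\perp}^{-1}\le\frac{\pi\gamma_{63}^2\|B_{\rm Cu}\|^2}{2\omega_c}\approx32\ {\rm s}^{-1}\qquad(\hbar\omega_c=0.2\ {\rm eV}). \tag{21}
$$

This is eighty times smaller than the fitted term.

One channel does screen both O and Y by crystal symmetry: ring currents at ${\bf q}=(\pi,\pi)$. Every O and Y form factor of the ring then contains the cosine of an odd multiple of $\pi/2$, while the Cu form factor exceeds $10.5$. This is the orbital counterpart of the filter of Ref. 3. It has the same sensitivity to incommensurability, and it is subject to (21).

These results do not exclude critical current fluctuations, and they do not explain the Cu anomaly. They show that planar bond currents do not produce that anomaly by the proposed mechanism, and they indicate where such currents should be sought. Equation (17) shows that Θ_II fluctuations reach Y at zeroth order in $q$, whereas they reach Cu and planar O only at first order. The argument holds at any height, so it applies equally to Ba or La above the center of a plaquette. In-plane field noise at these sites, measured through the critical doping, would test for the fluctuations more directly than the Cu rate can.
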